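\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,framed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Higgs Branches, String Charges, and the $a$-Theorem\\ in Six-Dimensional $(1,0)$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study renormalization group flows from six-dimensional $(1,0)$ superconformal field theories to arbitrary tensor, Higgs, or mixed vacua. We assume that tensor branches have the structure found in all known examples, and that hypermultiplet moduli can be scaled to zero at fixed tensor moduli. This allows us to compare the string charges of the ultraviolet and infrared theories without identifying the infrared $R$-symmetry or enumerating flows. We show that all four Weyl anomalies decrease along every non-trivial flow, which establishes the supersymmetric $a$-theorem under these assumptions. The decrease has a universal gap: $\Delta a\geq 96/7$ and $\Delta c_{1,2,3}\geq 24$, in units of a free $(2,0)$ tensor multiplet. The $A_1$ $(2,0)$ theory saturates these bounds. We also prove, in a range that contains all four Weyl anomalies, the criterion for monotonic combinations of 't~Hooft anomalies that Heckman and Rudelius found numerically.
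\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we study the $a$-theorem~\cite{Cardy} for supersymmetric renormalization group (RG) flows in six dimensions. C\'ordova, Dumitrescu, and Yin~\cite{CDY}, building on~\cite{MS,Elvang}, computed the $a$-anomaly of the $(2,0)$ superconformal field theories (SCFTs) and showed that it decreases whenever $(2,0)$ supersymmetry is preserved. Their result was extended to tensor branch flows of $(1,0)$ SCFTs in~\cite{CDIa}. For Higgs branch flows, it has only been established in particular families of theories.

We will give a single argument that covers tensor, Higgs, and mixed flows. The idea is to locate the tensor branch of the infrared (IR) theory inside that of the ultraviolet (UV) theory. The elementary IR strings are then non-negative integer combinations of the UV strings. Together with a positivity property of the Dirac pairing, this bounds the change in the anomalies from below by a sum of terms that each involve at most two Lie algebras, and these terms are easy to estimate.

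We first recall the necessary facts about $(1,0)$ theories and their anomalies. Our assumptions and results are stated in sections~1.3 and~1.4.

\subsection{Review of $(1,0)$ Theories}

A $(1,0)$ SCFT has no supersymmetric relevant or marginal deformations~\cite{LL,CDId}, so that a supersymmetric RG flow amounts to a choice of vacuum. We denote the UV theory by $\CT$. In a given vacuum, the low-energy theory consists of an interacting SCFT $\CT'$, together with IR-free tensor, vector, and hypermultiplets. We always strip free fields off $\CT$ and $\CT'$. Both may be products, and $\CT'$ may be empty.

Every known interacting SCFT has a tensor branch, whose dimension $r$ is called the rank. The known tensor branches~\cite{HMV,HMRV,Bhardwaj} share the following properties (see~\cite{HRreview} for a review, and~\cite{BJKTV} for tables that include the frozen phase of F-theory).
\begin{itemize}
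\item[(T1)] The tensor scalars $\phi$ and the string charges take values in an $r$-dimensional Euclidean space $V$, whose metric is the Dirac pairing. There is a basis $e_i$ of elementary BPS string charges, whose labels we call nodes, with integer pairings
\begin{equation}\label{obtuse}
\ip{e_i}{e_i}=n_i~,\qquad \ip{e_i}{e_j}\leq 0\quad (i\neq j)~.
\end{equation}
Every BPS string charge is a non-negative integer combination of the $e_i$. The tensor branch is the cone on which all tensions $\ip{\phi}{e_i}$ are non-negative.

\item[(T2)] In the interior of the cone there are $r$ tensor multiplets, some hypermultiplets, and vector multiplets for a gauge algebra $\oplus_i\g_i$. Each $\g_i$ is simple or zero. If it is simple, its minimal instanton string has charge $e_i$. The self-pairing obeys $n_i\leq\nu(\g_i)$, with $\nu$ given in Table~\ref{tab}.

\item[(T3)] Let $Z$ be a set of nodes, and $V_Z$ the span of the corresponding $e_i$. Consider the open face of the cone on which precisely these elementary strings are tensionless. Its low-energy theory consists of an SCFT $\CT_Z$, whose tensor branch data are those of $\CT$ restricted to $Z$, free tensor multiplets valued in $V_Z^\perp$, IR-free vector multiplets for $\oplus_{i\notin Z}\g_i$, and hypermultiplets.
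\end{itemize}
We write $d_i$ and $h_i$ for the dimension and the dual Coxeter number of $\g_i$, with the convention that $h_i=1$ when $\g_i=0$.

\begin{table}[h]
\centering
\small
\begin{tabular}{c|ccccccccc}
\toprule
$\g$ & $0$ & $\mathfrak{sp}(k\geq1)$ & $\mathfrak{su}(k\geq3)$ & $\mathfrak{so}(k\geq7)$ & $\g_2$ & $\mathfrak f_4$ & $\mathfrak e_6$ & $\mathfrak e_7$ & $\mathfrak e_8$\\
\midrule
$h$ & 1 & $k+1$ & $k$ & $k-2$ & 4 & 9 & 12 & 18 & 30\\
$d$ & 0 & $(h-1)(2h-1)$ & $h^2-1$ & $\frac12(h+1)(h+2)$ & 14 & 52 & 78 & 133 & 248\\
$\nu$ & 2 & 2 & 3 & 4 & 3 & 5 & 6 & 8 & 12\\
$\ell$ & & 1 & 1 & 2 & 2 & 6 & 6 & 12 & 60\\
\bottomrule
\end{tabular}
\caption{Lie algebra data, with $\mathfrak{sp}(1)=\mathfrak{su}(2)$. The number $\nu$ is an upper bound on the self-pairing, which is not always attained. For $\g\neq0$ it follows from gauge anomaly cancellation. The last row is the smallest Dynkin index of a non-trivial representation, normalized so that the adjoint has index $2h$.}
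\label{tab}
\end{table}

\subsection{Anomalies}

The 't~Hooft anomalies for $SU(2)_R$ and diffeomorphisms are encoded in the eight-form
\begin{equation}
\mathcal I=\frac1{4!}\left(\alpha\, c_2(R)^2+\beta\, c_2(R)\,p_1(T)+\gamma\, p_1(T)^2+\delta\, p_2(T)\right)~.
\end{equation}
The coefficients $(\alpha,\beta,\gamma,\delta)$ of the free multiplets are
\begin{equation}\label{free}
\text{hyper: }\left(0,0,\tfrac7{240},-\tfrac1{60}\right),\quad
\text{tensor: }\left(1,\tfrac12,\tfrac{23}{240},-\tfrac{29}{60}\right),\quad
\text{vector: }\left(-1,-\tfrac12,-\tfrac7{240},\tfrac1{60}\right).
\end{equation}
Those of an interacting theory are determined on its tensor branch~\cite{OSTY,Intriligator,CDI2g}, by the last property that we will need.
\begin{itemize}
\item[(T4)] The anomaly polynomial of $\CT$ is that of the free multiplets in (T2), plus the Green-Schwarz term
\begin{equation}\label{GS}
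\tfrac12\left|\,\rho\, c_2(R)-\tfrac14\,\kappa\, p_1(T)\right|^2~,\qquad \rho,\kappa\in V~.
\end{equation}
The vectors $\rho$ and $\kappa$ specify the couplings of the two-form gauge fields to $c_2(R)$ and $p_1(T)$. They satisfy
\begin{equation}\label{kappa}
\ip{\rho}{e_i}=h_i~,\qquad -\tfrac13 h_i\;\leq\;\kappa_i\equiv\ip{\kappa}{e_i}\;\leq\;2-n_i~,
\end{equation}
and $\kappa_i=2-n_i$ if $\g_i=0$.
\end{itemize}
For $\g_i\neq0$, cancellation of the mixed gauge-gravitational anomaly gives $6\kappa_i=I_i-2h_i$, where $I_i\geq0$ is the total index of the charged hypermultiplets. This explains the lower bound. The upper bound is saturated by all known nodes except $\mathfrak{su}(k)$ with a symmetric tensor, for which $n_i=1$ and $\kappa_i=-1$.

Supersymmetry expresses the Weyl anomalies in terms of the 't~Hooft anomalies. If a free $(2,0)$ tensor multiplet has $a=c_{1,2,3}=1$, then~\cite{CDIa,YZ,BT,CDIc}
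\begin{equation}\label{weyl}
\begin{aligned}
a&=\tfrac{16}7(\alpha-\beta+\gamma)+\tfrac67\delta~, &\qquad c_1&=4\alpha-\tfrac{14}3\beta+\tfrac{16}3\gamma+\tfrac83\delta~,\\
c_2&=4\alpha-\tfrac{10}3\beta+\tfrac83\gamma+\tfrac{10}3\delta~, & c_3&=4\alpha-6\beta+8\gamma+2\delta~.
\end{aligned}
\end{equation}
We write $\Delta$ for the UV value minus the IR value, where the latter is the sum over $\CT'$ and all free multiplets. Vector multiplets are not conformal, and as in~\cite{CDIa} we define their contributions by~\eqref{weyl}. The coefficient $\delta$ receives no Green-Schwarz contribution, so that $\Delta\delta=0$ for every flow.

Along a tensor branch flow $SU(2)_R$ is unbroken, and $\Delta a$ is a sum of squares~\cite{CDIa}. Along a Higgs branch flow $SU(2)_R$ is broken, and the IR $R$-symmetry can be hard to identify even in well-studied examples~\cite{BBL}. The dilaton argument that works in four dimensions~\cite{KS} does not fix the sign of $\Delta a$ in six~\cite{Elvang,HKZ}.

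Earlier work on Higgs branches has therefore relied on explicit lists of flows. Heckman and Rudelius~\cite{HR} performed a numerical sweep over rank one theories and classical quivers with up to 25 nodes, and proposed a description of all monotonic combinations of $\alpha,\beta,\gamma$. The inequality $\Delta a>0$ was established for flows labeled by nilpotent orbits in~\cite{MRT,BL}, and for flows between A-type orbi-instanton theories in~\cite{FGL}. Many other Higgs branch flows exist, including some that split a theory into several factors~\cite{BZ1}. Further checks appear in~\cite{BZ2}, where the general statement is described as open.

\subsection{Assumptions}

We take the relations~\eqref{weyl} as given, and we make two assumptions about the moduli space.

\begin{framed}
\noindent{\bf Assumption 1:} The theory $\CT$, and every interacting SCFT on its moduli space, has a tensor branch with properties (T1)--(T4).

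\medskip
\noindent{\bf Assumption 2:} The moduli space near any vacuum is described by the low-energy theory in that vacuum. Each branch is locally the product of a flat tensor factor and a hyperk\"ahler cone, and rescaling the cone by $0<\lambda\leq1$ at fixed tensor moduli does not change the low-energy theory. In the limit $\lambda\to0$, the tensor factor maps locally isometrically into the tensor branch, and a BPS string becomes a collection of BPS strings with the same charge.
\end{framed}

\noindent Assumption~1 holds for all known theories. It is much weaker than their classification, since it says nothing about which nodes can be adjacent, or about the shape of the quiver.

Assumption~2 is the usual decoupling of hypermultiplet moduli in theories with eight supercharges (see~\cite{APS} for the four-dimensional version). Supersymmetry does not allow the tensor metric, the gauge couplings, or the BPS tensions to depend on hypermultiplet scalars. At the tip of the cone $SU(2)_R$ is restored, as it is on the tensor branch. In F-theory, the assumption says that a complex structure deformation can be turned off at fixed K\"ahler class~\cite{geomRG}, and that holomorphic curves then degenerate to sums of holomorphic curves.

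Neither assumption has been derived from the axioms of conformal field theory. In particular, we make no claim about hypothetical SCFTs without a tensor branch, or about flows that break supersymmetry.

\subsection{Summary of Results}

We call a flow \emph{trivial} if $\CT'$ has the same nodes, Dirac pairing, gauge algebras, and $\kappa_i$ as $\CT$. No anomaly changes along such a flow. In the known theories, this only happens when expectation values are given to decoupled free fields. We call a flow a \emph{pure Higgs flow} if the IR theory contains no free tensor or vector multiplets.

In section~2 we express the anomalies as bilinear forms on $V$ and derive some inequalities for them. In section~3 we show that every flow reduces to a tensor branch flow, a pure Higgs flow, and the Higgsing of IR-free gauge fields. We then relate the strings at the two ends of a pure Higgs flow.

In section~4 we obtain our main result. Let $r$ and $r'$ be the ranks of $\CT$ and $\CT'$. Then every non-trivial flow satisfies
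\begin{equation}\label{main}
\boxed{\;\Delta a\geq\frac{96}7\,\max(1,r-r')~,\qquad \Delta c_{1,2,3}\geq 24\,\max(1,r-r')~.\;}
\end{equation}
In particular, the coefficient $C_T\propto c_3$ of the stress-tensor two-point function decreases. The value $\Delta a=\frac{96}7$ occurs only if the flow removes a decoupled factor with the tensor branch data of the $A_1$ $(2,0)$ theory, and is otherwise trivial. Non-trivial pure Higgs flows obey the stronger bound
\begin{equation}\label{mainH}
\Delta a\geq\frac{264}7~,
\end{equation}
which is also sharp.

Finally, we consider the combination $\alpha+m_2\beta+m_3\gamma$ with $m_2>-6$. We show that it strictly decreases along all non-trivial flows if and only if
\begin{equation}\label{cone}
m_2<\frac{26}{11}~,\qquad 1-\frac{m_2}2+\frac{m_3}{16}>0~,\qquad 1+\frac{m_2}6+\frac{m_3}{144}>0~.
\end{equation}
These conditions were found in~\cite{HR}, where they were shown to be necessary, and numerical evidence was given that they are sufficient for $m_2>-\frac{116}9$. We do not settle the range $m_2\leq-6$.

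Appendix~A proves an inequality for Lie subalgebras.

\section{The Tensor Branch}

In this section we collect the consequences of Assumption~1 that will be needed later.

\subsection{A Family of Anomaly Coefficients}

It is convenient to treat all anomalies at once, by defining
\begin{equation}
C_{s,t}=\alpha-2\sigma\beta+16st\left(\gamma+\tfrac74\delta\right)~,\qquad \sigma=s+t~.
\end{equation}
Since $\Delta\delta=0$, the relations~\eqref{weyl} give
\begin{equation}\label{dict}
\Delta a=\tfrac{16}7\Delta C_{\frac14,\frac14}~,\quad \Delta c_1=4\Delta C_{\frac14,\frac13}~,\quad \Delta c_2=4\Delta C_{\frac14,\frac16}~,\quad \Delta c_3=4\Delta C_{\frac14,\frac12}~.
\end{equation}
By~\eqref{free}, a vector multiplet contributes $-(1-\sigma)$ to $C_{s,t}$, and a tensor multiplet contributes $1-\sigma-12st$. Hypermultiplets do not contribute, so we will never have to count them. The Green-Schwarz term~\eqref{GS} adds $12|\rho|^2$ to $\alpha$, $-6\ip\rho\kappa$ to $\beta$, and $\frac34|\kappa|^2$ to $\gamma$. Therefore
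\begin{equation}\label{Cformula}
C_{s,t}(\CT)=12\ip uv-(1-\sigma)\sum_i d_i+(1-\sigma-12st)\,r~,\qquad u=\rho+s\kappa~,\quad v=\rho+t\kappa~.
\end{equation}

\subsection{Positivity of the Dirac Pairing}

A basis is called obtuse if distinct elements have non-positive inner products, as in~\eqref{obtuse}. A vector $x$ is called dominant if all $x_i\equiv\ip x{e_i}$ are non-negative. It follows from~\eqref{kappa} that $-\frac13h_i\leq\kappa_i\leq1\leq h_i$. Hence $u$ and $v$ are dominant when
\begin{equation}\label{range}
-1\leq s,t\leq3~,
\end{equation}
which we assume from now on.

A dominant vector $x=\sum_ix^ie_i$ has non-negative coefficients $x^i$ in an obtuse basis. This standard fact was used in~\cite{CDI2g} to prove that $a>0$, and our use of it is modeled on that paper. To verify it, write $x=x_+-x_-$, where $x_\pm$ are non-negative combinations of disjoint sets of basis vectors. Then $0\leq\ip x{x_-}\leq-|x_-|^2$, so that $x_-=0$. It follows that $x_i=\sum_jx^j\ip{e_j}{e_i}\leq n_ix^i$. For any two dominant vectors we thus have
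\begin{equation}\label{bessel}
\ip xy=\sum_ix^iy_i\geq\sum_i\frac{x_iy_i}{n_i}~.
\end{equation}

Now fix a set of nodes $Z$, and let $P_Z$ be the orthogonal projection onto $V_Z^\perp$. The vectors $f_i=P_Ze_i$ with $i\notin Z$ are a basis of $V_Z^\perp$. The difference $f_i-e_i$ lies in $V_Z$, where it is dominant, because $\ip{f_i-e_i}{e_j}=-\ip{e_i}{e_j}\geq0$ for $j\in Z$. It is therefore a non-negative combination of these $e_j$. For distinct $i,k\notin Z$ and dominant $x\in V$, we conclude that
\begin{equation}\label{proj}
\ip{f_i}{f_k}=\ip{f_i}{e_k}\leq0~,\qquad |f_i|^2\leq n_i~,\qquad \ip x{f_i}\geq x_i~.
\end{equation}
In particular the $f_i$ are obtuse. Applying~\eqref{bessel} to this basis shows that dominant vectors satisfy
\begin{equation}\label{bessel2}
\ip{P_Zx}{P_Zy}\geq\sum_{i\notin Z}\frac{x_iy_i}{n_i}~.
\end{equation}

\subsection{Bounds on the Gauge Algebras}

Vector multiplets contribute negatively to the Weyl anomalies, so that Higgsing them works against monotonicity. We must show that the Green-Schwarz term outweighs them. Every entry of Table~\ref{tab} satisfies
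\begin{equation}\label{lie1}
d\leq(h-1)(2h-1)~,\qquad \nu d\leq4h^2~,\qquad \text{and}\quad 2\leq\nu\leq h\ \ \text{if}\ \ \g\neq0~.
\end{equation}
We also need a relative version of the second inequality. Let $\g'\subset\g$ be simple Lie algebras with embedding index $N$, or let $\g'=0$ with $\g$ simple or zero and $N\geq1$ arbitrary. We show in appendix~A that
\begin{equation}\label{lie2}
h'\leq h~,\qquad \nu(\g')\,(d-d')\leq4\left(N^2h^2-h'^2\right)~.
\end{equation}

\section{Higgs and Mixed Branches}

In this section we use Assumption~2 to describe an arbitrary vacuum in terms of the UV tensor branch. The same argument is applied twice: first to the vacuum itself, and then to a generic point on the tensor branch of the IR theory.

\subsection{Reduction to Pure Higgs Flows}

Consider a vacuum of $\CT$ with $n_T$ free tensor multiplets. As $\lambda\to0$, an open set of its tensor moduli maps isometrically into the tensor branch of $\CT$. Among the open faces that meet the image, choose one for which the set $Z$ in (T3) is minimal. By continuity, a smaller open set is mapped entirely into this face, and we may move the vacuum into that set without changing its low-energy theory. Comparing dimensions gives
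\begin{equation}\label{ntbound}
n_T\leq r-|Z|~.
\end{equation}

For small $\lambda$, the vacuum can be analyzed in the low-energy theory (T3) on this face. The hypermultiplet moduli place $\CT_Z$ in one of its vacua, and they break the IR-free gauge algebra to a subalgebra
\begin{equation}\label{unbroken}
\mathfrak k\subset\oplus_{i\notin Z}\,\g_i~.
\end{equation}
The $r-|Z|$ free tensor multiplets are chiral and remain massless. They already saturate~\eqref{ntbound}, and hence the vacuum of $\CT_Z$ has no free tensor multiplets. It then has no IR-free vector multiplets either. Their dimensionful gauge coupling would have to be set by expectation values, because $\CT_Z$ is scale invariant, but it cannot depend on hypermultiplets.

We conclude that, up to hypermultiplets, the low-energy theory in any vacuum of $\CT$ consists of the following:
\begin{itemize}
\item An SCFT $\CT'$, obtained from some $\CT_Z$ by a (possibly trivial) pure Higgs flow.
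\item Free tensor multiplets, whose scalars and charges take values in $V_Z^\perp$.
\item IR-free vector multiplets for a subalgebra~\eqref{unbroken}.
\end{itemize}

\subsection{Matching String Charges}

Now let $\CT\to\CT'$ be a pure Higgs flow. We use primes for the tensor branch data of $\CT'$, and the index $b$ for its nodes. Diffeomorphisms are unbroken and there are no free tensor multiplets to supply a Green-Schwarz term, so that anomaly matching requires~\cite{CDIa,geomRG}
\begin{equation}\label{grav}
\Delta\gamma=\Delta\delta=0~.
\end{equation}

Move to a nearby vacuum that lies at a generic point on the tensor branch of $\CT'$. This is a vacuum of $\CT$ with $r'$ free tensor multiplets, gauge algebra $\oplus_b\g'_b$, and no interacting sector. Section~3.1 associates to it a set of UV nodes, which we now call $S$, such that
\begin{equation}\label{Sdef}
V'=V_S^\perp~,\qquad |S|=r-r'~,\qquad \oplus_b\,\g'_b\subset\oplus_{i\notin S}\,\g_i~.
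\end{equation}
The theory $\CT_S$ is Higgsed to free hypermultiplets, as in a small instanton transition~\cite{MOST}. We will need two further matching conditions.

The first concerns the strings. Let $f_i=P_Se_i$. As $\lambda\to0$, the elementary IR string $e'_b$ becomes a collection of UV BPS strings. By (T1), its charge under the tensor multiplets in $V_S^\perp$ is
\begin{equation}\label{N}
e'_b=\sum_{i\notin S}N_{bi}\,f_i~,\qquad N_{bi}\in\mathbb Z_{\geq0}~.
\end{equation}
If $\g'_b\neq0$, this is the charge of a minimal $\g'_b$ instanton. Its instanton number in $\g_i$ is the embedding index of the map $\g'_b\to\g_i$ defined by~\eqref{Sdef}. Since the $f_i$ are linearly independent, (T2) identifies $N_{bi}$ with this index. In particular, $\g'_b$ embeds in $\g_i$ whenever $N_{bi}\neq0$.

The second concerns the coupling $B\wedge p_1(T)$ of the two-form gauge fields in $V_S^\perp$. Gauge invariance does not allow its coefficient to vary continuously with the moduli. We can leave the face labeled by $S$ either by a small tensor expectation value, after which the coupling is $P_S\kappa$, or by a small $\lambda$, after which it is $\kappa'$. In both cases, the modes that become massive interact with these two-forms only through irrelevant operators, since the strings of $\CT_S$ are neutral under them. Their contribution to the coupling must vanish as we return to the face, and since it is constant it is zero. Therefore
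\begin{equation}\label{kmatch}
\kappa'=P_S\kappa~.
\end{equation}
In F-theory, this is the invariance of the canonical class under deformations. There is no such equation for $\rho'$, because the $R$-symmetries of $\CT$ and $\CT'$ are different. We will now derive an inequality that takes its place.

Both the $e'_b$ and the $f_i$ are bases of $V'$, so that $N_{bi}$ is an invertible square matrix. Some term in the expansion of its determinant must be non-zero. This gives a bijection $b\mapsto i(b)$ from the IR nodes to the UV nodes outside $S$, with $N_{b\,i(b)}\geq1$ and $\g'_b\subset\g_{i(b)}$. Using~\eqref{proj} and~\eqref{lie2}, we find
\begin{equation}\label{H}
H_b\equiv\ip\rho{e'_b}\;\geq\;\sum_{i\notin S}N_{bi}h_i\;\geq\;N_{b\,i(b)}\,h_{i(b)}\;\geq\;h'_b~.
\end{equation}
In other words, $P_S\rho-\rho'$ is dominant with respect to the IR strings. Moreover, \eqref{lie2} bounds the number of vector multiplets that are lost at each node,
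\begin{equation}\label{D}
0\leq d_{i(b)}-d'_b\leq\frac{4n'_b}{\nu(\g'_b)}\,D_b\leq4D_b~,\qquad D_b\equiv\frac{H_b^2-h_b'^2}{n'_b}~.
\end{equation}

Suppose that $S$ is empty, so that the $H_b$ are integers. If $H_b=h'_b$ for all $b$, then~\eqref{H} forces $N_{bi}$ to be a permutation matrix, and~\eqref{D} forces $\g'_b=\g_{i(b)}$. In view of~\eqref{kmatch}, the flow is then trivial. A non-trivial pure Higgs flow therefore satisfies
\begin{equation}\label{nontriv}
S\neq\emptyset~,\qquad\text{or}\qquad H_b\geq h'_b+1\ \ \text{for some}\ b~.
\end{equation}

\section{Applications}

In this section we prove the results stated in section~1.4 and illustrate them in examples. No further physical input is needed.

\subsection{Bounding the Change in the Anomalies}

Consider a general flow, described as in section~3.1, and let $n_W=\sum_{i\notin Z}d_i-\dim\mathfrak k$ be the number of IR-free vector multiplets that become massive. The vectors $\rho$ and $\kappa$ of $\CT_Z$ are the components along $V_Z$ of those of $\CT$. Thus~\eqref{Cformula} gives
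\begin{equation}\label{split}
\begin{gathered}
\Delta C_{s,t}=\Delta_T+\Delta_H~,\\
\Delta_T=12\ip{P_Zu}{P_Zv}-(1-\sigma)\,n_W~,\qquad \Delta_H=C_{s,t}(\CT_Z)-C_{s,t}(\CT')~.
\end{gathered}
\end{equation}
The first contribution is bounded using~\eqref{bessel2},
\begin{equation}\label{W}
\Delta_T\geq\sum_{i\notin Z}W_i~,\qquad W_i=\frac{12u_iv_i}{n_i}-\max(1-\sigma,0)\,d_i~.
\end{equation}

To bound $\Delta_H$, we apply section~3.2 with $\CT_Z$ in the role of the UV theory, so that $S\subset Z$. In this paragraph $u,v,\rho$ refer to $\CT_Z$. Let $u_S,v_S$ be the components of $u,v$ along $V_S$, and let $y=P_S\rho-\rho'$. By~\eqref{kmatch}, we have $P_Su=u'+y$ and $P_Sv=v'+y$, so that
\begin{equation}\label{exact}
\ip uv-\ip{u'}{v'}=\ip{u_S}{v_S}+\ip y{y+u'+v'}~.
\end{equation}
The vectors $u_S,v_S$ are dominant in $V_S$. The vectors $u',v'$ are dominant in $V'$, and so is $y$, by~\eqref{H}. We can therefore apply~\eqref{bessel} to both terms. Substituting into~\eqref{Cformula}, and pairing the gauge algebras by the bijection $i(b)$, we obtain
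\begin{equation}\label{XY}
\Delta_H\geq\sum_{i\in S}X_i+\sum_bY_b~,
\end{equation}
where
\begin{align}
X_i&=\frac{12u_iv_i}{n_i}-(1-\sigma)\,d_i+1-\sigma-12st~,\label{X}\\
Y_b&=\frac{12}{n'_b}\,(H_b-h'_b)(H_b+h'_b+\sigma\kappa'_b)-(1-\sigma)\left(d_{i(b)}-d'_b\right)~.\label{Y}
\end{align}
Because of~\eqref{grav}, $\Delta_H$ depends on $s$ and $t$ only through $\sigma$. We are free to evaluate~\eqref{XY} at any point of~\eqref{range} with the desired value of $\sigma$.

\subsection{The $a$-Theorem for RG Flows with $(1,0)$ Supersymmetry}

Let $0\leq s,t\leq\frac12$, which covers all four Weyl anomalies in~\eqref{dict}. We will repeatedly use two consequences of~\eqref{lie1}: a node with $\g_i\neq0$ has $d_i\leq4h_i^2/n_i$ and $h_i^2/n_i\geq2$.

We start with $\Delta_T$. If $\g_i=0$, then $W_i=6$ for $n_i=2$, and $W_i\geq12$ for $n_i=1$. If $\g_i\neq0$, then~\eqref{kappa} gives $u_i,v_i\geq\frac56h_i$, and hence
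\begin{equation}\label{West}
W_i\geq\frac{25}3\frac{h_i^2}{n_i}-d_i\geq\frac{13}3\frac{h_i^2}{n_i}\geq\frac{26}3~.
\end{equation}
Therefore
\begin{equation}\label{Tbound}
\Delta_T\geq6\,(r-|Z|)~.
\end{equation}

For $\Delta_H$ we replace $(s,t)$ by $(0,\sigma)$, where $0\leq\sigma\leq1$. If $\g_i=0$, then $X_i=7-\sigma$ for $n_i=2$, and $X_i=13+11\sigma$ for $n_i=1$. If $\g_i\neq0$, then
\begin{equation}
X_i\geq\big(12-4\sigma-4(1-\sigma)\big)\frac{h_i^2}{n_i}+1-\sigma\geq17-\sigma~.
\end{equation}
Next, $\kappa'_b\geq-\frac13h'_b\geq-\frac16(H_b+h'_b)$. Together with~\eqref{D}, this gives
\begin{equation}\label{Yest}
Y_b\geq(12-2\sigma)D_b-4(1-\sigma)D_b=(8+2\sigma)D_b\geq0~.
\end{equation}

If the pure Higgs flow is trivial, then $\Delta_H=0$. Otherwise, \eqref{nontriv} leaves two cases.
\begin{itemize}
\item The set $S$ is not empty. By~\eqref{Cformula} and~\eqref{kmatch}, the coefficient of $st$ in $\Delta_H$ is $12(|\kappa_S|^2-|S|)$, where $\kappa_S$ is the component of $\kappa$ along $V_S$. It must vanish by~\eqref{grav}. Hence some node of $S$ has $\kappa_i\neq0$, so that it is not of the type $\g_i=0$, $n_i=2$. All other nodes of $S$ contribute at least $6$, and
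\begin{equation}\label{case1}
\Delta_H\geq\min(13+11\sigma,\,17-\sigma)+6(|S|-1)>6|S|~.
\end{equation}
\item The set $S$ is empty, and $H_b\geq h'_b+1$ for some $b$. Then $D_b\geq(2h'_b+1)/n'_b\geq\frac32$, and~\eqref{Yest} gives $\Delta_H\geq12$.
\end{itemize}
Since $r-r'=(r-|Z|)+|S|$, we can add~\eqref{Tbound} to conclude that every non-trivial flow satisfies
\begin{equation}
\Delta C_{s,t}\geq6\max(1,r-r')~,\qquad 0\leq s,t\leq\tfrac12~.
\end{equation}
By~\eqref{dict}, this proves~\eqref{main}.\footnote{The conclusion does not rely on the negative value $a=-\frac{251}{210}$ that~\eqref{weyl} assigns to a vector multiplet. If vector multiplets are omitted from $a_{\rm IR}$, the term $\frac12n_W$ in $\Delta_T$ is replaced by $\frac12n_W+\frac{251}{480}\dim\mathfrak k$. This is still at most $\sum_{i\notin Z}d_i$, which is all that was used in~\eqref{West}.}

These estimates also show when $\Delta C_{s,t}=6$. The pure Higgs flow must be trivial, and there must be exactly one node outside $Z$, with $\g_i=0$ and $n_i=2$. In that case $\Delta_T=12\ip u{f_i}\ip v{f_i}/|f_i|^2$ with $f_i=P_Ze_i$. By~\eqref{proj}, this equals $6$ only if $|f_i|^2=2$, i.e.\ if $e_i$ is orthogonal to all other nodes. Such an isolated node describes the $A_1$ $(2,0)$ theory.

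To prove~\eqref{mainH}, we must show that a non-trivial pure Higgs flow has $\Delta_H\geq\frac{33}2$ at $\sigma=\frac12$. If $S\neq\emptyset$, this follows from~\eqref{case1}. Otherwise, choose $b$ with $H_b\geq h'_b+1$. If $\g'_b\neq0$, then $n'_b\leq h'_b$, so that $D_b>2$ and $Y_b>18$. If $\g'_b=0$, then $n'_b\leq2$ and $\kappa'_b\geq0$. Using the first inequality in~\eqref{lie1} and $h_{i(b)}\leq H_b$, we find
\begin{equation}
Y_b\geq6(H_b^2-1)-\tfrac12(H_b-1)(2H_b-1)=(H_b-1)\left(5H_b+\tfrac{13}2\right)\geq\tfrac{33}2~.
\end{equation}

\subsection{Other Monotonic Quantities}

We now turn to $\alpha+m_2\beta+m_3\gamma$, whose change is $\Delta C_{s,t}$ when $m_2=-2\sigma$ and $m_3=16st$. As observed in~\cite{HR}, the three conditions~\eqref{cone} are required by three rank one flows. These are the Higgs and tensor branch flows of the E-string theory ($\g=0$, $n=1$), and the tensor branch flow of the theory with $\g=\mathfrak{su}(3)$, $n=3$. They have, respectively,
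\begin{equation}
(\Delta\alpha,\Delta\beta,\Delta\gamma)=\left(13,-\tfrac{11}2,0\right)~,\qquad\left(12,-6,\tfrac34\right)~,\qquad\left(36,6,\tfrac14\right)~.
\end{equation}

To prove sufficiency, let $\mathcal R$ be the closure of the region defined by~\eqref{cone} and $m_2>-6$. It is a convex polygon, unbounded in the direction of increasing $m_3$, with three vertices:
\begin{equation}
(m_2,m_3)=\left(\tfrac{26}{11},\tfrac{32}{11}\right),\ (-4,-48),\ (-6,0)\quad\longleftrightarrow\quad(s,t)=\left(-1,-\tfrac2{11}\right),\ (-1,3),\ (0,3)~.
\end{equation}
All three lie in the range~\eqref{range}. Both $\Delta_T$ and $\Delta_H$ are affine functions of $(m_2,m_3)$. The coefficient of $m_3$ in $\Delta_T$ is $\frac34|P_Z\kappa|^2\geq0$, so that $\Delta_T\geq0$ on $\mathcal R$ if this holds at the vertices. Since $\Delta_H$ does not depend on $m_3$, it only needs to be checked at the first and the last vertex.

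At the last two vertices $\sigma>1$, so that $W_i\geq0$. At $(s,t)=(0,3)$ both terms of~\eqref{Y} are non-negative, and
\begin{equation}
X_i=\frac{12h_i(h_i+3\kappa_i)}{n_i}+2(d_i-1)>0~,
\end{equation}
because either $d_i\geq3$, or $\g_i=0$ and the first term is at least $6$.

At the first vertex $1-\sigma=12st=\frac{24}{11}$, and
\begin{align}
\tfrac{11}{12}W_i=\tfrac{11}{12}X_i&=\frac{(h_i-\kappa_i)(11h_i-2\kappa_i)}{n_i}-2d_i~,\label{v1}\\
\tfrac{11}{12}Y_b&=\frac{(H_b-h'_b)\big(11(H_b+h'_b)-13\kappa'_b\big)}{n'_b}-2\left(d_{i(b)}-d'_b\right)~.\label{v2}
\end{align}
If $n_i\geq2$ then $\kappa_i\leq0$, and~\eqref{v1} is at least $(11-8)h_i^2/n_i$. If $n_i=1$ then $\kappa_i\leq1$, and by~\eqref{lie1} it is at least
\begin{equation}
(h_i-1)(11h_i-2)-2(h_i-1)(2h_i-1)=7h_i(h_i-1)\geq0~.
\end{equation}
Similarly, if $n'_b\geq2$ then~\eqref{v2} is at least $(11-8)D_b$. If $n'_b=1$, we have $\kappa'_b\leq1\leq\frac12(H_b+h'_b)$, while~\eqref{D} and $\nu\geq2$ give $d_{i(b)}-d'_b\leq2D_b$. Hence~\eqref{v2} is at least $(\frac92-4)D_b\geq0$.

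For any flow, the affine function $\Delta\alpha+m_2\Delta\beta+m_3\Delta\gamma$ is thus non-negative on $\mathcal R$. If it vanished at an interior point, it would vanish identically. For a non-trivial flow this is impossible, since its value at $(m_2,m_3)=(-1,1)$ is $\frac7{16}\Delta a>0$. This completes the proof.

\subsection{Examples}

We denote a node by its self-pairing, with its gauge algebra above it. Adjacent nodes have pairing $-1$. We set $\sigma=\frac12$, and we evaluate $X_i$ at $(s,t)=(0,\frac12)$.

\medskip\noindent{\it The $(2,0)$ Theories}\smallskip

Here all $\g_i$ vanish, $\kappa=0$, and the $e_i$ are the simple roots of an ADE algebra $\mathfrak j$. Thus $\rho$ is its Weyl vector, and $12|\rho|^2=h_{\mathfrak j}d_{\mathfrak j}$. Including the $r$ hypermultiplets on the tensor branch, (T4) and~\eqref{weyl} give $a=\frac{16}7h_{\mathfrak j}d_{\mathfrak j}+r$, the result of~\cite{CDY}. For $\mathfrak j=\mathfrak{su}(2)$, the flow to a free tensor multiplet has $\Delta a=\frac{96}7$ and $\Delta c_{1,2,3}=24$, which saturates~\eqref{main}.

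\medskip\noindent{\it Higgsing a Gauge Algebra}\smallskip

The flow $\overset{\mathfrak{su}(2)}{2}\to2$ has $S=\emptyset$, $H=2$, and $h'=1$. At rank one~\eqref{bessel} is an equality, so that $\Delta_H=Y=18-\frac32$. Therefore $\Delta a=\frac{264}7$, which saturates~\eqref{mainH}.

\medskip\noindent{\it Splitting into Factors}\smallskip

The rank two E-string theory $1\,2$ flows to two copies of the rank one theory. Here $S=\emptyset$, $e'_1=e_1$, and $e'_2=e_1+e_2$, so that $H_b=(1,2)$. The $e'_b$ are orthonormal, and~\eqref{XY} is again an equality: $\Delta_H=Y_2=42$ and $\Delta a=96$. This agrees with $a(2)-2a(1)$, where $a(k)=\frac17(64k^3+144k^2+99k)$ is the anomaly of the rank $k$ theory, including its free hypermultiplet~\cite{CDIa}.

\medskip\noindent{\it A Small Instanton Transition}\smallskip

In the flow $1\,\overset{\mathfrak{su}(3)}{3}\,1\to\overset{\mathfrak{su}(3)}{2}\,1$, the set $S$ consists of the first node. The IR strings are $e_1+e_2$ and $e_3$, so that $H_b=(4,1)$, while $h'_b=(3,1)$. The bound~\eqref{XY} gives $\Delta_H\geq\frac{37}2+42$. The exact value, obtained from~\eqref{exact}, is $\frac{37}2+114$.

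\appendix

\section{An Inequality for Lie Subalgebras}

Here we prove~\eqref{lie2}, writing $\nu'=\nu(\g')$. If $\g'=0$, it follows from $d\leq(h-1)(2h-1)\leq2(h^2-1)$. If $\g'=\g$, there is nothing to show. We may therefore take $\g'$ to be a proper simple subalgebra.

The orbit of a highest root vector in $\g_{\mathbb C}$ is a cone of complex dimension $2h-2$~\cite{Wang}, and it spans $\g_{\mathbb C}$. Its orthogonal projection to $\g'_{\mathbb C}$ is thus a non-zero cone that is invariant under the adjoint group of $\g'_{\mathbb C}$. By the Borel fixed point theorem, the closure of this cone contains a highest root vector of $\g'_{\mathbb C}$, and hence its entire orbit. Comparing dimensions gives $h'\leq h$.

For the second inequality, we use two facts about Table~\ref{tab}. First, $d\leq h^2-1$ unless $\g$ is symplectic. Second, restricting a representation of index $\ell$ to $\g'$ gives a representation of index $N\ell$, so that $N\ell\geq\ell'$.

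Suppose that $N\geq2$. Then $4(N^2h^2-h'^2)\geq4(N^2-1)h^2\geq12h^2$. If $\g$ is not symplectic, we have $\nu'd\leq12h^2$. If $\g$ is symplectic, then $d<2h^2$, which suffices when $\nu'\leq6$. In the remaining cases $\g'$ is $\mathfrak e_7$ or $\mathfrak e_8$, so that $N\geq\ell'\geq12$ and $\nu'd<24h^2<4(N^2-1)h^2$.

Now suppose that $N=1$, so that $\ell\geq\ell'$. The quotient $\g/\g'$ is a non-trivial representation of $\g'$, since $\g'$ is not an ideal. Its index is $2(h-h')$, and hence $h>h'$. There are four cases.
\begin{itemize}
\item $\g$ is symplectic. Its defining representation restricts to a self-conjugate representation of index one, so that $\g'$ is also symplectic. Then $\nu'=2$ and $d-d'=2(h^2-h'^2)-3(h-h')$.

\item $\g$ is not symplectic, and $\g'$ is symplectic, unitary, or $\g_2$. Then $\nu'\leq3$ and $d'\geq h'^2-2$. Since $h^2-h'^2\geq5$, we have $d-d'\leq h^2-h'^2+1\leq\frac43(h^2-h'^2)$.

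\item $\g'=\mathfrak{so}(k\geq7)$, with $\nu'=4$. Since $\ell\geq2$ and $h>5$, the algebra $\g$ is orthogonal, $\mathfrak f_4$, or $\mathfrak e_{6,7,8}$. All of these satisfy $d\leq\frac12(h+1)(h+2)$, so that $d-d'\leq\frac12(h-h')(h+h'+3)\leq h^2-h'^2$.

\item $\g'$ belongs to the sequence $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$. Since $\ell\geq6$ and $h>h'$, the algebra $\g$ occurs later in the same sequence, and $\nu'\leq8$. For consecutive members, $(d-d')/(h^2-h'^2)$ equals $\frac{26}{63}$, $\frac{55}{180}$, and $\frac{115}{576}$. Each ratio is less than $\frac12$, and adding the steps gives $d-d'\leq\frac12(h^2-h'^2)$.
\end{itemize}
In every case $\nu'(d-d')\leq4(h^2-h'^2)$, as claimed.

\end{document}
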